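\documentclass[prd,twocolumn,floatfix,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}

\begin{document}

\title{Triple-heavy molecular pentaquarks from the $X(3872)$ for attractive forces of arbitrary range and spin dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Predictions of triple-heavy molecular pentaquarks have depended on a chosen potential and regulator. We remove this dependence for the isoscalar $S$-wave states. We keep the flavor structure of light vector meson exchange and allow any attractive interaction, local or nonlocal, with any range and any dependence on the light-quark spin. Spin-channel mixing, hyperfine splittings and hidden-strangeness channels are included. We prove that if this interaction binds the $X(3872)$, heavy antiquark-diquark symmetry implies 33 molecules of definite spin: four $\Omega_{ccc}$-like, five $\Omega_{bbb}$-like, twelve $\Omega_{bcc}$-like and twelve $\Omega_{bbc}$-like. Eighteen are bound states and fifteen are Feshbach states. Each of the 28 non-strange thresholds carries at least one, and the number 33 is optimal. Previously, eight such states had been inferred from the $X(3872)$ without a model of the spin dependence. We also find which states survive isovector attraction, symmetry breaking and the exchange of identical heavy quarks.
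\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Since the beginning of this century, experiments have found many hadrons that are hard to accommodate as ordinary mesons or baryons \cite{Chen:2016,Guo:2018}. Those lying close to two-hadron thresholds are natural candidates for hadronic molecules. The best known are the $X(3872)$ at the $D^0\bar D^{*0}$ threshold \cite{Belle} and the $P_c$ states near the $\bar D^{(*)}\Sigma_c$ thresholds \cite{Pc}. The constituents of molecules with three heavy quarks are now known as well, since LHCb has observed the $\Xi_{cc}^{++}$, $\Xi_{cc}^{+}$ and $\Omega_{cc}^{+}$ \cite{LHCbcc}.

A heavy diquark acts on light quarks as a heavy antiquark does \cite{Savage}. This heavy antiquark-diquark symmetry (HADS) relates a heavy meson-antimeson pair to a heavy meson and a doubly heavy baryon. In 2013, Guo {\it et al.} \cite{Guo:2013} used it to predict eight isoscalar triple-heavy molecules. These are the channels whose contact interaction coincides with that of the $X(3872)$. All other isoscalar channels, including the lowest one, $D\Xi_{cc}$, involve a second coupling on which the $X(3872)$ gives no information.

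Later works supplied this coupling from models, using one-boson exchange \cite{Chen:2017,Wang:2019} or light-meson saturation \cite{Liu:2020}. In 2024, Wang, Xiao, Sun and Liu \cite{Wang:2024} treated all four heavy-flavor sectors in the extended local hidden gauge formalism and found 32 poles, many of them degenerate in spin. They assigned 28 poles to the non-strange thresholds and four to hidden-strangeness thresholds. Their interaction is a spin-independent contact term of fixed strength, and channels with different hadron spins do not mix.

In the present work we show that molecules at all 28 non-strange thresholds follow from the binding of the $X(3872)$, whatever the shape, range and spin dependence of the attraction. We also determine their spins. Instead of solving for a particular potential, we compare the free propagators of the two systems at every momentum, in the manner of Birman and Schwinger \cite{BS}. It is well known that the $X(3872)$ binds although its charged component lies 8 MeV above the neutral one \cite{Gamermann,Hidalgo}. We find that this handicap, together with the larger reduced mass of a triple-heavy system, compensates the much larger hyperfine splittings.

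Section \ref{sec:form} defines the interaction and reduces the existence of a molecule to the positivity of a quadratic polynomial. Section \ref{sec:res} gives the spectrum, proves that it is optimal, and relaxes the assumptions. We summarize in Sec.~\ref{sec:sum}.

\section{Formalism}\label{sec:form}

We consider the six systems $D\Xi_{cc}$, $\bar B\Xi_{bb}$, $D\Xi_{bc}$, $\bar B\Xi_{cc}$, $D\Xi_{bb}$ and $\bar B\Xi_{bc}$, each with all its spin partners. We write $M$ and $M^*$ for the pseudoscalar and vector heavy mesons. For a given system and $J$, the non-strange isoscalar $S$-wave channels have isospin-averaged thresholds $t_1\le t_2\le\dots$. There are 48 such channels, listed in Table \ref{tab:states}. Each is coupled to a hidden-strangeness partner, for example $D\Xi_{cc}$ to $D_s\Omega_{cc}$. As in Ref.~\cite{Wang:2024}, the $cq$ pair has spin 0 in $\Xi_{bc}$ and spin 1 in $\Xi'_{bc}$. All energies are in MeV.

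\begin{table*}[t]
\caption{The 48 channels, in order of increasing threshold for each $J$. The 33 channels outside parentheses are proved to carry a molecule. The brackets give the number $w$ of Eq.~\eqref{eq:w} and the row of Table \ref{tab:check} that covers the state. The first two $\frac32^-$ channels of $\bar B\Xi_{bc}$ may occur in either order, with the same sequence of $w$.}
\label{tab:states}
\renewcommand{\arraystretch}{1.3}
\begin{ruledtabular}
\begin{tabular}{lclll}
System&$k$&$J^P=\frac12^-$&$J^P=\frac32^-$&$J^P=\frac52^-$\\
\hline
$D\Xi_{cc}$&1.27&$D\Xi\,[\frac34,1]$, $D^*\Xi\,[\frac23,2]$, $(D^*\Xi^*)$&$D\Xi^*[\frac34,1]$, $(D^*\Xi)$, $(D^*\Xi^*)$&$D^*\Xi^*[1,1]$\\
$\bar B\Xi_{bb}$&3.57&$\bar B\Xi\,[\frac34,7]$, $\bar B^*\Xi\,[\frac23,7]$, $(\bar B^*\Xi^*)$&$\bar B\Xi^*[\frac34,7]$, $\bar B^*\Xi\,[\frac5{12},7]$, $(\bar B^*\Xi^*)$&$\bar B^*\Xi^*[1,7]$\\
$D\Xi_{bc}$&1.51&$D\Xi\,[\frac34,1]$, $D\Xi'[\frac34,1]$, $D^*\Xi\,[\frac12,3]$,&$D\Xi^*[\frac34,1]$, $D^*\Xi\,[\frac12,3]$, $D^*\Xi'[\frac5{12},4]$,&$D^*\Xi^*[1,1]$\\
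&&$(D^*\Xi')$, $(D^*\Xi^*)$&$(D^*\Xi^*)$&\\
$\bar B\Xi_{cc}$&2.20&$\bar B\Xi\,[\frac34,7]$, $\bar B^*\Xi\,[\frac23,7]$, $(\bar B^*\Xi^*)$&$\bar B^*\Xi\,[\frac23,7]$, $\bar B\Xi^*[\frac5{12},7]$, $(\bar B^*\Xi^*)$&$\bar B^*\Xi^*[1,7]$\\
$D\Xi_{bb}$&1.62&$D\Xi\,[\frac34,5]$, $D^*\Xi\,[\frac23,5]$, $(D^*\Xi^*)$&$D\Xi^*[\frac34,5]$, $D^*\Xi\,[\frac5{12},6]$, $(D^*\Xi^*)$&$D^*\Xi^*[1,5]$\\
$\bar B\Xi_{bc}$&3.08&$\bar B\Xi\,[\frac34,7]$, $\bar B\Xi'[\frac34,7]$, $\bar B^*\Xi\,[\frac12,7]$,&$\bar B^*\Xi\,[\frac34,7]$, $\bar B\Xi^*[\frac12,7]$, $\bar B^*\Xi'[\frac5{12},7]$,&$\bar B^*\Xi^*[1,7]$\\
&&$(\bar B^*\Xi')$, $(\bar B^*\Xi^*)$&$(\bar B^*\Xi^*)$&\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The meson masses are those of Ref.~\cite{PDG}. Thus $m_{D^*}-m_D=141.3$, $m_{B^*}-m_B=45.2$, and a strange meson is at most 104 above its partner. We use $m_{\Xi_{cc}}=3621$ \cite{LHCbcc}. For the other baryons we need only the following ranges.
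\begin{itemize}
\item $m_{\Xi_{bc}}\ge6900$ and $m_{\Xi_{bb}}\ge10100$.
\item The $\Xi^*_{cc}$--$\Xi_{cc}$ splitting is between 50 and 110, and the $\Xi^*_{bb}$--$\Xi_{bb}$ splitting between 0 and 40. Both gaps in $\Xi_{bc}<\Xi'_{bc}<\Xi^*_{bc}$ are at most 30.
\item Each $\Omega$ lies above its $\Xi$ partner, by at most 110 for $cc$ and $bc$ and at most 135 for $bb$.
\end{itemize}
These ranges contain the measured $\Omega_{cc}$ mass and the central lattice values of the $cc$ hyperfine splittings and of the $bc$ and $bb$ masses \cite{Brown}. A strange threshold then exceeds its partner by at most $\sigma=215$ in $D\Xi_{cc}$ and $D\Xi_{bc}$, and by at most $\sigma=240$ in the other systems.

By heavy-quark symmetry and HADS, the same potential acts in all six systems and in the $X(3872)$. We use nonrelativistic kinetic energies with the physical masses and take
\begin{equation}
V=-|f\rangle\langle f|\,(U_1P_1+U_0P_0)+V_{I=1}.
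\label{eq:V}
\end{equation}
Here $P_j$ projects on the total spin $j$ of the light pair $q\bar q$. The flavor vector is $f=(1,1,s)$ in the basis $(u\bar u,d\bar d,s\bar s)$, where $0\le s\le1$ allows a weaker strange coupling. The term $V_{I=1}$ acts only on isospin 1, so it matters only for the $X(3872)$. Our dynamical assumption is the set of operator inequalities
\begin{equation}
U_1\ge0,\qquad U_0\ge0,\qquad V_{I=1}\ge0.
\label{eq:sign}
\end{equation}
Otherwise $U_1$ and $U_0$ are arbitrary and unrelated operators on the relative motion. We require only that they vanish at large distance, in the usual sense that $U_j^{1/2}(p^2+1)^{-1/2}$ is compact, so that the continuum starts at threshold.

For $s=1$ the isoscalar part of $|f\rangle\langle f|$ is the matrix $\left(\begin{smallmatrix}2&\sqrt2\\ \sqrt2&1\end{smallmatrix}\right)$ of light vector exchange. The leading interaction of Ref.~\cite{Wang:2024} corresponds to a contact kernel $U_0=U_1=1/(4f_\pi^2)$. We omit the heavy vector exchanges, which are suppressed by the heavy masses and provide the decays to a triply heavy baryon and a light meson.

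When $U_0\ne U_1$ the spin channels mix, and we must say what a molecule at a higher threshold is. Let $H$ be the Hamiltonian for a given system and $J$. Let $H_n$ be obtained from it by shifting each channel $i<n$, together with its strange partner, upward by $t_n-t_i$. We say that {\it channel $n$ carries a molecule} if
\begin{enumerate}
\item[(i)] $H$ with the channels $i<n$ deleted has a bound state below $t_n$, and
\item[(ii)] $H_n$ has at least $n$ bound states below $t_n$.
\end{enumerate}
For $n=1$ both conditions say that $H$ has a true bound state. For $n>1$, (i) is the standard definition of a Feshbach state \cite{Feshbach}. We add (ii) because, with (i) alone, a single attractive combination of channels could be counted at several thresholds. Without mixing, as in Refs.~\cite{Guo:2013,Liu:2020}, both conditions hold when each of the first $n$ channels binds.

We first extract the information contained in the $X(3872)$. It is an $S$-wave $1^{++}$ state and therefore has $j=1$ \cite{Voloshin}. We assume that Eq.~\eqref{eq:V} binds it, at any energy $B_X>0$ below the $D^0\bar D^{*0}$ threshold. The neutral, charged and strange channels have reduced masses $966.6$, $\mu_X=968.7$ and $1018.9$, and relative thresholds $0$, $8.23$ and $208.9$. Let $F_X$ be the free Hamiltonian plus $B_X$, and put $T=p^2/(2\mu_X)$. Then $\langle f|F_X^{-1}|f\rangle\le g_X(T+B_X)$, where
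\begin{equation}
g_X(T)=\frac1T+\frac1{T+\delta}+\frac{s^2}{0.95T+208},\quad \delta=8.2 .
\end{equation}
Let $\psi$ be the wave function and $\varphi=U_1^{1/2}\langle f|\psi\rangle$, where the bracket contracts flavor only. The Schr\"odinger equation and $V_{I=1}\ge0$ give $0<\langle\psi|F_X|\psi\rangle\le\|\varphi\|^2$. Normalize $\|\varphi\|=1$ and put $\xi=U_1^{1/2}\varphi$. By the Cauchy-Schwarz inequality,
\[
1=|\langle\xi f|\psi\rangle|^2\le\langle\xi f|F_X^{-1}|\xi f\rangle\langle\psi|F_X|\psi\rangle ,
\]
and hence
\begin{equation}
\langle\xi|\,g_X(T+B_X)\,|\xi\rangle\ge1 .
\label{eq:X}
\end{equation}

Next we need the light-spin content of the triple-heavy channels. Since $P_0=\frac14-\bm s_q\cdot\bm s_{\bar q}$, its diagonal elements $u_i$ follow from the projection theorem. Within $M$ we have $\bm s_{\bar q}\to0$, so $P_0=\frac14$ on the whole block of pseudoscalar channels. Within $M^*$ we have $\bm s_{\bar q}\to\bm J_M/2$. For a baryon $\bm s_q\to c\bm J_B$, with $c=-\frac13,0,\frac23,\frac13$ for $\Xi_{QQ}$ ($QQ=cc,bb$), $\Xi_{bc}$, $\Xi'_{bc}$ and $\Xi^*$. The vector channels thus have $u=\frac14-\frac c2\bm J_M\cdot\bm J_B$:
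\begin{equation}
\begin{array}{c|cccc}
J&M^*\Xi_{QQ}&M^*\Xi_{bc}&M^*\Xi'_{bc}&M^*\Xi^*\\ \hline
1/2&1/12&1/4&7/12&2/3\\
3/2&1/3&1/4&1/12&5/12\\
5/2&&&&0
\end{array}
\label{eq:u}
\end{equation}
The $\Xi_{QQ}$ and $\Xi^*$ entries agree with Ref.~\cite{Guo:2013}.

Let $\Pi_n$ project on the first $n$ channels, and let $w$ satisfy
\begin{equation}
\Pi_nP_1\Pi_n\ge w\,\Pi_n .
\label{eq:w}
\end{equation}
A positive matrix is bounded by its trace, so we may take $w=1-\sum_{i\le n}u_i$. This gives all values in Table \ref{tab:states} except those for $J=\frac12$ with a $bc$ baryon. There the first three channels are $M\Xi_{bc}$, $M\Xi'_{bc}$ and $M^*\Xi_{bc}$, each with $u=\frac14$. The only off-diagonal element of $P_0$ connects the last two. It is the product of two singlet-triplet matrix elements of magnitude $\frac12$, and equals $\pm\frac14$. Hence $w=\frac34,\frac34,\frac12$ for $n=1,2,3$.

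For $w>0$, the space $S_n$ of spin vectors $\chi=P_1e$ with $e=\Pi_ne$ has dimension $n$. With $R=\Pi_nP_1\Pi_n$, its elements obey
\begin{equation}
\langle\chi|\Pi_n|\chi\rangle=\langle e|R^2|e\rangle\ge w\langle e|R|e\rangle=w\|\chi\|^2 .
\label{eq:weight}
\end{equation}
They have pure $j=1$, and at least a fraction $w$ of each lies at the lowest threshold of $H_n$.

We can now compare the two systems. Let every reduced mass of the triple-heavy system be at least $k\mu_X$. The mass ranges give the values of $k$ in Table \ref{tab:states}. Let $t_i-t_n\le d$ for all $i$, and define
\begin{equation}
g(T;d)=\frac{2}{T/k+d}+\frac{s^2}{T/k+d+\sigma}.
\end{equation}
We claim that {\it channel $n$ carries a molecule if}
\begin{equation}
w\,g(T;0)+(1-w)\,g(T;d)>g_X(T)\quad\text{for all }T>0 .
\label{eq:key}
\end{equation}

To prove this, let $F>0$ be the free part of $H_n-t_n+B_X/k$. It is diagonal in the channels. The quantity $\langle f|F^{-1}|f\rangle$ is at least $g(T+B_X;0)$ in the channels $i\le n$, and at least $g(T+B_X;d)$ in the others. For a unit vector $\chi\in S_n$, take the trial state $\Psi=F^{-1}|\xi f\chi\rangle$. Equations \eqref{eq:weight}, \eqref{eq:key} and \eqref{eq:X} give
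\begin{equation}
N\equiv\langle\Psi|F|\Psi\rangle=\langle\xi f\chi|\Psi\rangle>1 .
\end{equation}
Since $U_1\ge|\xi\rangle\langle\xi|$, $P_1\ge|\chi\rangle\langle\chi|$ and $U_0\ge0$, the potential energy is at most $-N^2$. Therefore
\begin{equation}
\langle\Psi|H_n-t_n+B_X/k|\Psi\rangle\le N-N^2<0 .
\end{equation}
These trial states span an $n$-dimensional space, and the min-max principle \cite{RS} gives (ii). The $n-1$ conditions $\Pi_{n-1}\chi=0$ have a nonzero solution in $S_n$. The corresponding $\Psi$ has no component in the channels $i<n$, which gives (i).

The potential does not appear in Eq.~\eqref{eq:key}, so it remains to check an elementary inequality. Multiply it by $T/2$ and set
\[
\bar\sigma=\sigma+(1-w)d,\quad \alpha=\bar\sigma-208,\quad \beta=0.95-1/k .
\]
Both $\alpha$ and $\beta$ are positive. By convexity, the strange terms on the left of Eq.~\eqref{eq:key} sum to at least $s^2/(T/k+\bar\sigma)$. Their deficit relative to the $X(3872)$ is thus at most
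\begin{equation}
\frac{s^2T(\alpha-\beta T)}{2(0.95T+208)(T/k+\bar\sigma)}
\le\frac{\alpha^2}{2\bar\sigma(0.95\alpha+832\beta)} .
\label{eq:eps}
\end{equation}
Here we used $T(\alpha-\beta T)\le L(0.95T+208)$ for $L=\alpha^2/(0.95\alpha+832\beta)$, which holds because $(\alpha-0.95L)^2\le832\beta L$. If $\epsilon$ is any upper bound on the right side of Eq.~\eqref{eq:eps}, then Eq.~\eqref{eq:key} follows from
\begin{equation}
kw+\frac{k(1-w)T}{T+kd}+\frac{\delta}{2(T+\delta)}>1+\epsilon .
\label{eq:simple}
\end{equation}
The isospin term supplies the missing attraction at small momenta, and the higher spin channels supply it at large momenta. Clearing denominators turns Eq.~\eqref{eq:simple} into $q_2T^2+q_1T+q_0>0$, where, with $a=1+\epsilon-kw$,
\begin{equation}
\begin{gathered}
q_2=k-1-\epsilon,\qquad q_1=\delta(q_2+\tfrac12)-akd,\\
q_0=kd\,\delta(\tfrac12-a).
\end{gathered}
\label{eq:q}
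\end{equation}
It is sufficient that $q_2>0$ and $q_1^2<4q_0q_2$.

\section{Results}\label{sec:res}

The left side of Eq.~\eqref{eq:key} increases with $k$ and $w$ and decreases with $d$ and $\sigma$. The seven parameter sets of Table \ref{tab:check} therefore cover all states, as indicated in Table \ref{tab:states}. The condition $q_1^2<4q_0q_2$ holds in every row. This proves our main result:

{\it If an interaction satisfying Eqs.~\eqref{eq:V} and \eqref{eq:sign} binds the $X(3872)$, each of the 33 channels outside parentheses in Table \ref{tab:states} carries a molecule. In particular, each of the six systems has true bound states with $J^P=\frac12^-$, $\frac32^-$ and $\frac52^-$.}

\begin{table}[t]
\caption{The coefficients of Eq.~\eqref{eq:q}. The value of $\epsilon$ is the right side of Eq.~\eqref{eq:eps} rounded upward, and $r=q_1^2/(4q_0q_2)$.}
\label{tab:check}
\renewcommand{\arraystretch}{1.25}
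\begin{ruledtabular}
\begin{tabular}{cccccccrrc}
Row&$k$&$w$&$d$&$\sigma$&$\epsilon$&$q_2$&$q_1$&$q_0$&$r$\\
\hline
1&1.27&3/4&252&215&0.044&0.226&$-23.33$&1072&0.56\\
2&1.27&2/3&110&215&0.022&0.248&$-18.36$&371.9&0.91\\
3&1.51&1/2&60&215&0.011&0.499&$-15.00$&181.3&0.62\\
4&1.51&5/12&30&215&0.005&0.505&$-8.78$&46.1&0.83\\
5&1.62&2/3&182&240&0.040&0.580&$20.65$&1306&0.14\\
6&1.62&5/12&40&240&0.018&0.602&$-13.19$&83.4&0.87\\
7&2.20&5/12&156&240&0.044&1.156&$-30.12$&1049&0.19\\
\end{tabular}
\end{ruledtabular}
\end{table}

No channel can be added to this list. To see this, take $U_0=V_{I=1}=0$ and $U_1=|\xi\rangle\langle\xi|$, with $\xi$ concentrated near $T=15$ and normalized to give $B_X\le0.2$. The number of bound states of $H_n$ cannot exceed the rank of $V$, which is ${\rm tr}\,P_1=\sum_i(1-u_i)$. For $J=\frac12$ and $\frac32$ this rank is 2 with a $cc$ or $bb$ baryon and 3 with a $bc$ baryon. Condition (ii) then fails for 14 of the 15 channels in parentheses.

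The remaining channel is $D^*\Xi_{cc}$ with $J=\frac32$. By the Birman-Schwinger principle \cite{BS}, $H_2$ has two bound states only if $\langle\xi f\chi|F^{-1}|\xi f\chi\rangle>1$ for every unit vector $\chi$ with $j=1$, where $F$ is now taken at threshold. Choose $\chi$ along the $j=1$ projection of $D^*\Xi_{cc}^*$. Its weight in that channel is $\frac7{12}$. The non-strange reduced masses are below $1.35\mu_X$, the hyperfine gap is at least 50, and the strange gaps exceed 100. At $T=15$, the propagator multiplied by $T/2$ is therefore at most
\[
1.35\left(\frac5{12}+\frac7{12}\,\frac{15}{15+67.5}\right)+\frac{15}{200}<0.79 .
\]
The same quantity for the $X(3872)$ is at least $7.5\,(1/15.25+1/23.5)>0.81$. So (ii) fails here too, and this interaction has exactly 33 molecules.

In the $\Omega_{ccc}$-like sector we obtain one state at each of the four thresholds. The $D^*\Xi_{cc}$ and $D^*\Xi^*_{cc}$ poles of Ref.~\cite{Wang:2024} are degenerate in spin. Their members that are guaranteed are the $\frac12^-$ and the $\frac52^-$, respectively.

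Binding energies, unlike existence, depend on the range. As an illustration, take a contact kernel for $U_1$ with a sharp cutoff $\Lambda=800$, together with $s=1$, $V_{I=1}=0$ and $B_X\to0$. Up to a common factor $\Lambda/\pi^2$, the loop of channel $i$ at an energy $b$ below its threshold is
\[
I_i(b)=2\mu_i\,h\Big(\frac{\sqrt{2\mu_ib}}{\Lambda}\Big)+\mu_i^s\,h\Big(\frac{\sqrt{2\mu^s_i(b+\sigma_i)}}{\Lambda}\Big).
\]
Here $h(y)=1-y\arctan(1/y)$, and $\mu^s_i$ and $\sigma_i$ are the reduced mass and gap of the strange partner. The corresponding sum for the $X(3872)$ is $I_X=966.6+752.5+282.1\simeq2001$.

For $0\le U_0\le U_1$, the binding energy in the sense of (i) is at most the root of $I_n(b)=I_X$. The trial spin vector obtained by projecting channel $n$ on $j=1$ shows that it is at least the root of
\begin{equation}
(1-u_n)I_n(b)+\sum_{i>n}\frac{u_nu_i}{1-u_n}I_i(b+t_i-t_n)=I_X ,
\end{equation}
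where we used that $P_0$ has rank at most one. Table \ref{tab:ccc} gives these roots for $m_{\Omega_{cc}}=3726$ \cite{LHCbcc} and hyperfine splittings of 83 \cite{Brown}.

\begin{table}[t]
\caption{Thresholds and ranges of the binding energy (to the nearest MeV) in the $\Omega_{ccc}$-like sector, for $\Lambda=800$ MeV and $0\le U_0\le U_1$.}
\label{tab:ccc}
\renewcommand{\arraystretch}{1.25}
\begin{ruledtabular}
\begin{tabular}{lccccc}
State&$J^P$&Threshold&This work&Ref.~\cite{Liu:2020}&Ref.~\cite{Wang:2024}\\
\hline
$D\Xi_{cc}$&$1/2^-$&5488&3--14&2&42\\
$D\Xi^*_{cc}$&$3/2^-$&5571&5--14&2&49\\
$D^*\Xi_{cc}$&$1/2^-$&5630&12--17&9&39\\
$D^*\Xi^*_{cc}$&$5/2^-$&5713&17&13&43\\
\end{tabular}
\end{ruledtabular}
\end{table}

The saturation model of Ref.~\cite{Liu:2020} has $U_0\simeq-0.03\,U_1$, and its central values are near our lower ends. The states of Ref.~\cite{Wang:2024} are deeper. Its coupling was not fitted to the $X(3872)$: with this cutoff it is $\Lambda I_X/(4\pi^2f_\pi^2)=4.7$ times the critical one for $f_\pi=93$. A small fraction of the hidden gauge attraction thus suffices for all 33 states.

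In the $\Omega_{bbb}$-like sector there are five states at four thresholds, since both spins of $\bar B^*\Xi_{bb}$ occur. The $\Omega_{bcc}$-like and $\Omega_{bbc}$-like sectors each have twelve states at ten thresholds. Altogether, these are precisely the 28 non-strange thresholds at which Ref.~\cite{Wang:2024} found poles. We obtain no counterpart of its four broad poles at the $D_s^{(*)}\Omega'_{bc}$ and $D_s^{(*)}\Omega^*_{bc}$ thresholds. Because $|f\rangle\langle f|$ has rank one, a contact interaction of the form \eqref{eq:V} gives at most one bound state per non-strange channel.

We now relax the assumptions in three ways. First, the isovector force in the $X(3872)$ may be attractive \cite{Zhang}. Suppose only that $V_{I=1}\ge-2U_1$, so that it may be as strong as the non-strange isoscalar force. Removing the charged threshold gap and replacing the neutral kinetic energy by $T$ lowers the Hamiltonian of the $X(3872)$ and makes it isospin symmetric. Its isovector block is then bounded below by $T-2U_1$, which is the non-strange part of its isoscalar block. So the isoscalar block has a state of energy at most $-B_X$, and Eq.~\eqref{eq:X} holds with $\delta=0$. Since $\epsilon\le0.044$, Eq.~\eqref{eq:simple} still holds whenever $kw\ge1.05$. By Table \ref{tab:states}, {\it 25 of the 33 molecules remain}: one for $ccc$, five for $bbb$, eight for $bcc$ and eleven for $bbc$.

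Second, HADS is approximate, and the $j=0$ force may be repulsive. Let the triple-heavy interaction contain operators $U'_1\ge\eta U_1$ and $U'_0\ge\rho U_1$, where $\rho\le\eta$ may be negative. Then {\it channel $n$ carries a molecule if}
\begin{equation}
k\lambda\ge1.2,\qquad\lambda=\eta w+\rho(1-w).
\label{eq:robust}
\end{equation}
Here $w=0$ is allowed, and so is $V_{I=1}\ge-2U_1$.

For the proof, put $z=T/(T+218)$. Even for $\delta=0$ we have $Tg_X\le2+1.06s^2z$. Since $k\sigma\le872$, we also have $Tg(T;0)/k\ge2+s^2z/(4-3z)$. Thus $\lambda g(T;0)>g_X(T)$ follows from
\[
0.4+s^2\left(\frac{1.2z}{4-3z}-1.06z\right)>0 .
\]
This is linear in $s^2$ and true at $s=0$. At $s=1$ it reads $3.18z^2-4.24z+1.6>0$, whose discriminant is negative. The trial state of Sec.~\ref{sec:form}, without its spin factor, now gives a normalized function $\phi$ of momentum and flavor with
\begin{equation}
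e_\lambda=\langle\phi|\,T/k+\sigma P_s-\lambda U_1|f\rangle\langle f|\,|\phi\rangle<0 ,
\label{eq:e}
\end{equation}
where $P_s$ projects on $s\bar s$. For every unit vector $\chi=\Pi_n\chi$, Eq.~\eqref{eq:w} gives $\langle\eta P_1+\rho P_0\rangle\ge\lambda$. Hence $\langle H_n-t_n\rangle\le e_\lambda$ in the state $\phi\chi$, which proves (i) and (ii).

For a spin-independent force, $\eta=\rho=1$, Eq.~\eqref{eq:robust} shows that all 48 channels carry molecules. The $\bar B\Xi_{bb}$ and $\bar B\Xi^*_{bb}$ bound states survive down to $\eta=0.45$ at $\rho=0$, and down to $\rho=-1.6$ at $\eta=1$. The $D\Xi_{cc}$ and $D\Xi^*_{cc}$ states have $kw<1$. Our argument does not protect them against the 30--40\% breaking of HADS estimated for charm \cite{Guo:2013}.

Third, a heavy quark can be exchanged between the meson and the baryon, an effect that has no analog in the $X(3872)$. In $D\Xi_{bb}$ and $\bar B\Xi_{cc}$ this exchange leads to a different pair of hadrons and has no diagonal term. In the $ccc$ and $bbb$ sectors, label the quark of the meson by 3. In the heavy-quark limit the permutations in the antisymmetrizer factorize into a heavy-spin part and a remainder. We describe their effect by adding to Eq.~\eqref{eq:V} the term $xW$, with
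\begin{equation}
x=-(P^{\rm spin}_{13}+P^{\rm spin}_{23})=-(1+2\bm s_3\cdot\bm S_{12}).
\end{equation}
We take $W$ to be independent of the light spins. Otherwise it is any short-range Hermitian operator on the relative motion and light flavor, of any sign and size.

In $M^*\Xi_{QQ}$ we have $\bm s_3\to\bm J_M/2$ and $\bm S_{12}\to4\bm J_B/3$, so $\langle x\rangle=\frac13$ for $J=\frac12$. In $M^*\Xi^*_{QQ}$ with $J=\frac52$ we have $x=-2$. Both channels have $\langle P_1\rangle\ge\frac{11}{12}$ and reduced masses above $1.33\mu_X$. As $1.33\times\frac{11}{12}>1.2$, one function $\phi$ satisfying Eq.~\eqref{eq:e} with $\lambda=\frac{11}{12}$ serves for both. The trial energies relative to the two thresholds obey
\[
E_{1/2}\le e_\lambda+\tfrac13\langle W\rangle_\phi,\qquad E_{5/2}\le e_\lambda-2\langle W\rangle_\phi ,
\]
so that $6E_{1/2}+E_{5/2}\le7e_\lambda<0$. Hence, {\it for every such exchange force, at least one of $D^*\Xi_{cc}(\frac12^-)$ and $D^*\Xi^*_{cc}(\frac52^-)$ is bound in the sense of} (i). The same holds for their $bbb$ partners.

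\section{Summary}\label{sec:sum}

We have determined which triple-heavy molecular pentaquarks are implied by a molecular $X(3872)$. For every attractive $S$-wave interaction with the flavor structure of light vector exchange, HADS gives the 33 isoscalar states of Table \ref{tab:states}. They cover all 28 non-strange thresholds of the hidden gauge calculation \cite{Wang:2024}, with no choice of coupling, regulator or spin dependence. An explicit interaction shows that no further state is implied.

Of these states, 25 persist when the isovector force is as attractive as the isoscalar one, and Eq.~\eqref{eq:robust} gives a tolerance to symmetry breaking. At least one $ccc$ and one $bbb$ state survive a heavy-quark exchange force of arbitrary strength. We have not calculated widths or the complex pole positions of the Feshbach states, which require the decay couplings. For experiment, the most direct targets are the $\frac12^-$ states below the measured $D\Xi_{cc}$ and $D^*\Xi_{cc}$ thresholds at 5488 and 5630 MeV.

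\begin{thebibliography}{99}
\bibitem{Chen:2016} H.-X. Chen, W. Chen, X. Liu, and S.-L. Zhu, Phys. Rept. {\bf 639}, 1 (2016).
\bibitem{Guo:2018} F.-K. Guo, C. Hanhart, U.-G. Mei{\ss}ner, Q. Wang, Q. Zhao, and B.-S. Zou, Rev. Mod. Phys. {\bf 90}, 015004 (2018).
\bibitem{Belle} S. K. Choi {\it et al.} (Belle), Phys. Rev. Lett. {\bf 91}, 262001 (2003).
\bibitem{Pc} R. Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 122}, 222001 (2019).
\bibitem{LHCbcc} R. Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 119}, 112001 (2017); {\bf 137}, 021902 (2026); arXiv:2609.21921.
\bibitem{Savage} M. J. Savage and M. B. Wise, Phys. Lett. B {\bf 248}, 177 (1990).
\bibitem{Guo:2013} F.-K. Guo, C. Hidalgo-Duque, J. Nieves, and M. Pav\'on Valderrama, Phys. Rev. D {\bf 88}, 054014 (2013), arXiv:1305.4052.
\bibitem{Chen:2017} R. Chen, A. Hosaka, and X. Liu, Phys. Rev. D {\bf 96}, 114030 (2017), arXiv:1711.09579.
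\bibitem{Wang:2019} F.-L. Wang, R. Chen, Z.-W. Liu, and X. Liu, Phys. Rev. D {\bf 99}, 054021 (2019), arXiv:1901.01542.
\bibitem{Liu:2020} M.-Z. Liu and L.-S. Geng, arXiv:2012.05096.
\bibitem{Wang:2024} Z.-Y. Wang, C.-W. Xiao, Z.-F. Sun, and X. Liu, arXiv:2407.13319.
\bibitem{BS} M. Sh. Birman, Mat. Sb. {\bf 55}, 125 (1961); J. Schwinger, Proc. Natl. Acad. Sci. USA {\bf 47}, 122 (1961).
\bibitem{Gamermann} D. Gamermann, J. Nieves, E. Oset, and E. Ruiz Arriola, Phys. Rev. D {\bf 81}, 014029 (2010).
\bibitem{Hidalgo} C. Hidalgo-Duque, J. Nieves, and M. Pav\'on Valderrama, Phys. Rev. D {\bf 87}, 076006 (2013).
\bibitem{PDG} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110}, 030001 (2024).
\bibitem{Brown} Z. S. Brown, W. Detmold, S. Meinel, and K. Orginos, Phys. Rev. D {\bf 90}, 094507 (2014).
\bibitem{Feshbach} H. Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958); {\bf 19}, 287 (1962).
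\bibitem{Voloshin} M. B. Voloshin, Phys. Lett. B {\bf 604}, 69 (2004).
\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV} (Academic Press, 1978), Sec.~XIII.1.
\bibitem{Zhang} Z.-H. Zhang {\it et al.}, arXiv:2404.11215.
\end{thebibliography}

\end{document}
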